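# Suppression of Modulational Instability at All Moment Orders in Nonlocal Random Nonlinear Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous waves are studied in a nonlocal cubic-quintic medium whose coefficients fluctuate as Gaussian white noises. We prove that, among response functions with nonnegative Fourier images, decreasing the image can only lower the peak and the upper band edge of the instability gain. This holds for moments of every real order $p>0$ and for the almost sure gain, in the focusing and defocusing regimes, with no smallness assumption on the noise. The effect was previously known from numerical examples of orders 2, 4 and 6. We also obtain a sharp suppression factor for the second moment and a criterion for the anomalous increase of the peak.

*Key words:* nonlocality; competing nonlinearity; white noise; moment Lyapunov exponent

## 1 Introduction

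Modulational instability (MI) is the exponential amplification of weak modulations of a continuous wave. In a uniform local Kerr medium it requires a focusing nonlinearity and occupies a finite band of wave numbers. Random variation of the coefficients removes both restrictions [1, 2]. The growth rate then depends on the moment by which it is measured, and a typical sample grows more slowly than the averages do.

Many materials also respond nonlocally to the intensity. For deterministic media the resulting gain is explicit, both for Kerr [3] and for competing nonlinearities [4]. Doktorov and Molchan [5] combined nonlocality with randomness in the Kerr case, and Molchan [6] did so for the cubic-quintic model. They computed the eigenvalues of the moment matrices of orders 2, 4 and 6 for selected parameters. They observed that a response with a sign-definite Fourier image reduces the peak and the bandwidth of the gain, whereas a sign-indefinite one can increase the gain.

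Later work on random MI has treated kicked and colored dispersion in local media [7, 8]. In the related theory of random products in $SL(2,\mathbb R)$, the almost sure exponent of white-noise models is known in terms of special functions [9], and the moment exponents have been formulated through representation theory [10, 11]. To our knowledge, the suppression rule of [5, 6] has remained unproved, and it has not been examined for the almost sure gain.

Our aim is to prove this rule at all orders, and to compare any two ordered responses rather than only a nonlocal medium with a local one. The difficulty is that the moment operators are not self-adjoint, and nonlocality changes their diffusion, drift and potential together. For $p\le2$ we use an invariant quadratic form. For $p\ge2$ we use coordinates adapted to the order $p$.

## 2 Model

We consider the equation of [6] with a common response function for both nonlinearities, as in the computations of that paper:

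$$iu_z+\tfrac12d(z)u_{xx}+u\left[g(z)\,R*|u|^{2a}+s(z)\,R*|u|^{4a}\right]=0 .$$

Here $a>0$, $d=d_0(1+m_d)$ with $d_0>0$, $g=g_0(1+m_g)$ and $s=s_0(1+m_s)$. The $m_j$ are independent white noises with covariances $2\sigma_j^2\delta(z-z')$, understood in the Stratonovich sense. The response $R$ is either a real even integrable function of total mass one or the delta function. Its Fourier image $\hat R(k)=\int R(x)e^{ikx}dx$ is real, continuous and bounded.

Linearize about the plane wave of amplitude $A$. The Fourier components $X=(X_1,X_2)^T$ of the real and imaginary parts of the modulation obey [6]

$$X_z=\left[\frac\kappa2(1+m_d)J+r(C+m)N\right]X,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{1}$$

Here $\kappa=d_0k^2>0$, $r=\hat R(k)$, the white noise $m$ has covariance $2B\delta(z-z')$, and

$$C=2ag_0A^{2a}+4as_0A^{4a},\qquad B=4a^2g_0^2A^{4a}\sigma_g^2+16a^2s_0^2A^{8a}\sigma_s^2 .$$

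The medium is focusing if $C>0$ and defocusing if $C<0$. We assume only that $\sigma_d>0$ and $(C,B)\ne(0,0)$. Since (1) has real coefficients, we take $X$ real.

For $p>0$ put

$$\Lambda_p=\lim_{z\to\infty}\frac1z\ln\mathbb E|X(z)|^p,\qquad \mathcal G_p(\kappa,r)=\frac{2\Lambda_p}{p}.$$

Let $\mathcal G_0$ be the almost sure limit of $z^{-1}\ln|X(z)|^2$. The MI gain of order $p\ge0$ is

$$G_p[R](k)=\mathcal G_p\big(d_0k^2,\hat R(k)\big).$$

For $p=2n$ it is the gain $G_{2n}$ of [5, 6]. Its peak and its band edge at a level $\eta>0$ are

$$P_p[R]=\sup_{k>0}G_p[R](k),\qquad K_{p,\eta}[R]=\sup\{k>0:G_p[R](k)>\eta\},$$

with $\sup\emptyset=0$. A positive level is needed because, as shown below, the gain vanishes only at the zeros of $\hat R$.

**Theorem 1.** *Let $p\ge0$ and $k>0$, and suppose that $0<\hat R_2(k)<\hat R_1(k)$. Then there is a wave number $k'$ such that*

$$G_p[R_2](k)<G_p[R_1](k'),\qquad k\le k'\le k\sqrt{\hat R_1(k')/\hat R_2(k)} .$$

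*For $p\le2$ one can choose $k'$ with equality in the upper bound.*

**Corollary 2.** *If $0\le\hat R_2\le\hat R_1$ everywhere, then for all $p\ge0$ and $\eta>0$*

$$P_p[R_2]\le P_p[R_1],\qquad K_{p,\eta}[R_2]\le K_{p,\eta}[R_1].$$

*The first inequality is strict if $R_2$ is integrable and $\hat R_2(k)<\hat R_1(k)$ for all $k>0$.*

The choice $R_1=\delta$ gives the rule observed in [5, 6]. Moreover, for the exponential response, $\hat R=(1+\lambda^2k^2)^{-1}$, and the Gaussian one, $\hat R=e^{-\lambda^2k^2/4}$, the peak of every order decreases strictly with the nonlocality parameter $\lambda$.

## 3 The MI gain up to the second order

### 3.1 Theoretical approach

For a traceless matrix $Y$ write $\partial_Yf(X)=\nabla f(X)\cdot YX$. With $\Gamma=\sigma_d^2\kappa^2$, the generator of (1) is

$$\mathcal L=\partial_b+S,\qquad b=\frac\kappa2J+rCN,\qquad S=\frac\Gamma4\partial_J^2+r^2B\,\partial_N^2 .$$

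We let it act on functions with $f(-X)=f(X)$ that are homogeneous of degree $p=2\ell$. Setting $X=|X|(\cos\frac\varphi2,-\sin\frac\varphi2)$ identifies them with $2\pi$-periodic functions of $\varphi$. Each $Y$ is identified with its angular velocity $y(\varphi)$, and $\partial_Y=\partial_y=y\,\partial_\varphi-\ell y'$. In particular,

$$J\leftrightarrow2,\qquad N\leftrightarrow-(1+\cos\varphi),\qquad N^T\leftrightarrow1-\cos\varphi,\qquad H=\operatorname{diag}(1,-1)\leftrightarrow-2\sin\varphi .$$

Since $\Gamma>0$, the operator $\mathcal L$ is elliptic on the circle, and the following standard facts apply [12]. For every real $p$ the limit $\Lambda=\Lambda_p$ exists and does not depend on $X(0)\neq0$. It is a simple isolated eigenvalue of $\mathcal L$, and the only one with a positive eigenfunction $f$. It is convex in $p$, and $\mathcal G_0=2\,d\Lambda_p/dp|_{p=0}$. By simplicity it is analytic in $(p,\kappa,r)$.

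The pairing $\int\psi f\,d\varphi$ between the degrees $-p-2$ and $p$ is $SL(2,\mathbb R)$-invariant. The positive adjoint eigenfunction $\psi$ therefore has degree $-p-2$ and solves $(S-\partial_b)\psi=\Lambda\psi$. Normalize $\int\psi f\,d\varphi=1$ and put $\langle O\rangle=\int\psi\,Of\,d\varphi$. First-order perturbation theory gives

$$r\frac{\partial\Lambda}{\partial r}=rC\langle\partial_N\rangle+2r^2B\langle\partial_N^2\rangle,\tag{2}$$

$$\kappa\frac{\partial\Lambda}{\partial\kappa}+r\frac{\partial\Lambda}{\partial r}=\langle\partial_b\rangle+2\langle S\rangle=\Lambda+\langle S\rangle=2\Lambda-\langle\partial_b\rangle.\tag{3}$$

We use the classical intertwining operator between the degrees $-p-2$ and $p$ (see [11] for these representations), and its bilinear form:

$$T\chi(X)=\int|\det(X,X')|^p\chi(X')\,d\varphi',\qquad(\chi_1,\chi_2)=\int\chi_1T\chi_2\,d\varphi .$$

The operator $T$ commutes with every $\partial_Y$. The form is symmetric, has kernel $|\sin\frac{\varphi-\varphi'}2|^p$, and makes every $\partial_Y$ antisymmetric.

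**Lemma 3.** *Let $p>0$ and $\psi^*(\varphi)=\psi(-\varphi)$. Then $\mathcal L\psi^*=\Lambda\psi^*$ and*

$$\langle O\rangle=\frac{(\psi,O\psi^*)}{(\psi,\psi^*)}$$

*for every polynomial $O$ in the $\partial_Y$. Moreover $\langle\partial_H\rangle=0$, and $\langle\partial_Y^2\rangle\ge-p\det Y$ if $p\ge1$.*

*Proof.* The reflection $\varphi\mapsto-\varphi$ preserves the form, anticommutes with $\partial_J$ and $\partial_N$, and commutes with $\partial_H$. Hence $\mathcal L\psi^*=\Lambda\psi^*$. The function $T\psi^*$ is then a positive eigenfunction, so it is a multiple of $f$. This proves the formula.

By reflection and antisymmetry, $(\psi,\partial_H\psi^*)=(\psi^*,\partial_H\psi)=-(\psi,\partial_H\psi^*)$, so $\langle\partial_H\rangle=0$.

For $p\ge1$ the function $T\psi^*$ is convex in $X$. Since $Y^2=-(\det Y)I$,

$$\partial_Y^2f=\nabla^2f(YX,YX)-p(\det Y)f\ge-p(\det Y)f.\qquad∎$$

By a *frame* we mean coordinates obtained from $X$ by a matrix in $SL(2,\mathbb R)$. A change of frame preserves the bracket $\{t,y\}=ty'-t'y$ and the Lorentz form defined by

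$$[y,y]=4\det Y=\bar y^2-y_c^2-y_s^2,\qquad y=\bar y+y_c\cos\varphi+y_s\sin\varphi .$$

A bar always denotes the mean over $\varphi$. Any $t$ with $[t,t]=1$ and $\bar t>0$ becomes the constant field $1$ in some frame, and in that frame $\bar y=[y,t]$.

Fix $(\kappa,r)$ with $r\ne0$, and measure $z$ in units of $1/\Gamma$. Define $\Omega$, $c$ and $\varepsilon\ge0$ by $\Omega=\kappa/\Gamma$, $c=rC/\Gamma$ and $\varepsilon(1+\varepsilon)=r^2B/\Gamma$. Then

$$\mathcal L=\frac\Omega2\partial_J+c\,\partial_N+\frac14\partial_J^2+\varepsilon(1+\varepsilon)\partial_N^2.\tag{4}$$

Let $\nu=\sqrt{1+2\varepsilon}$. A diagonal change of frame divides $1+\cos\varphi$ by $\nu$, multiplies $1-\cos\varphi$ by $\nu$, and fixes $H$. It sends the field $1$ to $(1+\varepsilon-\varepsilon\cos\varphi)/\nu$. We call the result the *noise frame*. In it the mixed terms of $S$ cancel, so that $S=\partial_{y_1}^2+\partial_{y_2}^2$ with

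$$y_1=\sqrt{1+\varepsilon},\qquad y_2=\sqrt\varepsilon\cos\varphi,$$

while

$$b=E-M\cos\varphi,\qquad M=\frac{c+\Omega\varepsilon}\nu,\qquad E+M=\Omega\nu>0.$$

In any frame, expanding the squares gives

$$\mathcal Lf=(Df')'+wf'+Vf,\tag{5}$$

$$D=\sum y_i^2,\qquad w=b-\frac{p+1}2D',\qquad V=\sum\left(\ell^2y_i'^2-\ell y_iy_i''\right)-\ell b' .$$

Let $Z=\sum\left[(y_i-\bar y_i)^2+y_i'^2\right]$. This number depends on the frame but not on $\varphi$. Since $\sum[y_i,y_i]=1$, we have $\sum\bar y_i^2=1+Z$.

**Lemma 4.** *For real $q\ne0$ let $Z_q\ge\varepsilon$ be the unique solution of*

$$(Z-\varepsilon)\left[q^2(1+Z)+\frac{E^2}{1+Z+\varepsilon}\right]=M^2.\tag{6}$$

*It is positive and nonincreasing in $|q|$. Put*

$$\Delta=E^2+q^2(1+Z_q)(1+Z_q+\varepsilon),\qquad\alpha=\frac{EM}\Delta,\qquad\beta=\frac{qM(1+Z_q+\varepsilon)}\Delta .$$

*Then $\alpha^2+\beta^2<1$. Define $t$ in the noise frame by*

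$$t=\frac{1-\alpha\cos\varphi+\beta\sin\varphi}{\sqrt{1-\alpha^2-\beta^2}} .$$

*In a frame where $t=1$ we have $Z=Z_q$ and*

$$b'=-q\sum\bar y_i(y_i-\bar y_i).\tag{7}$$

*Proof.* The left side of (6) increases from $0$ to $\infty$ for $Z\ge\varepsilon$, and it is nondecreasing in $|q|$. Also $(M,\varepsilon)\ne(0,0)$. This gives the assertions on $Z_q$.

Let $t_0$ be the numerator of $t$. In the noise frame

$$\{t_0,b\}=\beta M-\beta E\cos\varphi+(M-\alpha E)\sin\varphi,\qquad\sum[y_i,t_0]y_i=1+\varepsilon+\varepsilon\alpha\cos\varphi .$$

Comparing the three coefficients shows that

$$\{t_0,b\}+q\sum[y_i,t_0]y_i=q(1+Z_q)t_0 .$$

Pair this identity with $t_0$. The bracket contributes zero, so $(1+Z_q)[t_0,t_0]=\sum[y_i,t_0]^2>0$. Hence $\alpha^2+\beta^2<1$.

In a frame where $t=1$ the identity reads $b'+q\sum\bar y_iy_i=q(1+Z_q)$. Its mean gives $Z=Z_q$, and its oscillating part is (7). ∎

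### 3.2 Analytical results

In the next statement the gains are given in the original units.

**Proposition 5.** *Let $r\ne0$.*

*(a) The gain $\mathcal G_2$ is the unique positive root $G$ of*

$$(G+\Gamma)^2+\kappa^2=2\kappa rC+r^2B\Gamma+\frac{r^2\left[\Gamma C^2+B(\Gamma^2+\kappa^2)\right]}{G}.\tag{8}$$

*(b) One has $\mathcal G_2\le\max(rC,0)+r^2(B+\sigma_d^2C^2)$, and $\mathcal G_2(\kappa,\theta r)\le\sqrt\theta\,\mathcal G_2(\kappa,r)$ for $0<\theta\le1$.*

*(c) For $p>0$ the gain $\mathcal G_p$ lies between $\mathcal G_2$ and $\frac p2\mathcal G_2$. Also $0<\mathcal G_0\le\mathcal G_2$.*

Equation (8) is the characteristic equation of the second-moment matrix of [6]. For $r=0$, equation (1) preserves $|X|$ and all gains vanish.

*Proof.* Use Lemma 4 with $q=-1$. By (7) and $y_i''=\bar y_i-y_i$,

$$V=\ell Z_1+\ell(\ell-1)\sum y_i'^2,\qquad0\le\sum y_i'^2\le Z_1 .$$

The maximum principle gives $\min V\le\Lambda_p\le\max V$. Thus, in the units of (4), $\Lambda_2=Z_1$ and $\Lambda_p$ lies between $\ell Z_1$ and $\ell^2Z_1$. This gives the bounds in (c), those for $p=0$ by passing to the limit.

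Next, $\Lambda_0=\Lambda_{-2}=0$, since $f$ or $\psi$ is then constant. A convex analytic function with these two zeros and with $\Lambda_2>0$ is strictly convex. Hence $\mathcal G_0>0$.

For $q=1$, equation (6) is equivalent to

$$[Z(1+Z)-\varepsilon(1+\varepsilon)](1+Z+\Omega^2)=(c+\Omega Z)^2 .$$

With $G=\Gamma Z$ this is (8). The left side of (8) increases with $G$ and the right side decreases, which proves (a).

For the first bound in (b), multiply (8) by $G$. Each of $2\kappa G$, $\kappa^2$ and $\Gamma(G+\Gamma)+\kappa^2$ is at most $(G+\Gamma)^2+\kappa^2$, and the bound follows. For the second, replace $(G,r)$ by $(\sqrt\theta G,\theta r)$ in (8). The new left side is at least $\theta$ times the old one, and the new right side is at most $\theta$ times the old one. So the new root is at most $\sqrt\theta G$. ∎

In particular,

$$G_2[R](k)\le\hat R(k)^{1/2}\,G_2[\delta](k)\qquad\text{whenever }0\le\hat R(k)\le1 .$$

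The exponent $1/2$ cannot be increased. Indeed, for $C>0$ and vanishing noise the gain tends to $(2\kappa rC-\kappa^2)^{1/2}$ at small $\kappa$, and the ratio of the two gains tends to $\sqrt r$ as $\kappa\to0$.

**Proposition 6.** *For $0\le p\le2$ and $r\ne0$, the function $\theta\mapsto\mathcal G_p(\theta\kappa,\theta r)$ is strictly increasing on $(0,\infty)$.*

*Proof.* Let $0<p\le2$. The binomial series gives

$$\left|\sin\frac\varphi2\right|^p=2^{-\ell}\Big(1-\sum_{n\ge1}a_n\cos^n\varphi\Big),\qquad a_n\ge0 .$$

Powers of the cosine have nonnegative Fourier coefficients. So $(\chi,\chi)\le0$ whenever $\bar\chi=0$, and in particular for odd $\chi$. This is a case of Schoenberg's negative-type property [13].

Split $\psi^*=e+o$ into its even and odd parts in $\varphi$, so that $\psi=e-o$. Even and odd functions are orthogonal for the form, and $S$ preserves parity. Pair $\mathcal L\psi^*=\Lambda\psi^*$ with $\psi^*$. The antisymmetric term $\partial_b$ drops out, leaving

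$$\Lambda[(e,e)+(o,o)]=(e,Se)+(o,So).$$

Together with Lemma 3 this gives

$$\begin{aligned}(\psi,\psi^*)\left(\Lambda+\langle S\rangle\right)&=\Lambda[(e,e)-(o,o)]+(e,Se)-(o,So)\\&=2(e,Se)-2\Lambda(o,o)\\&=-\frac\Gamma2(\partial_Je,\partial_Je)-2r^2B(\partial_Ne,\partial_Ne)-2\Lambda(o,o).\end{aligned}$$

The functions $\partial_Je$, $\partial_Ne$ and $o$ are odd, and $\Lambda>0$. The last line is therefore nonnegative. Since $(\psi,\psi^*)>0$, equation (3) shows that the gain is nondecreasing in $\theta$. Letting $p\to0$ extends this to $\mathcal G_0$.

The gain is analytic in $\theta$. By Proposition 5 it is positive and tends to zero as $\theta\to0$. Hence it is not constant on any interval. ∎

## 4 Higher-order moments

### 4.1 Theoretical approach

For $p>2$ the form is indefinite on odd functions, and the preceding argument fails. We replace it by two estimates that can be applied in any frame. They are in the spirit of Holland's variational principle [14] and of the identities for $\ln(f/\psi)$ used by Liu and Lou [15].

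**Lemma 7.** *Let $q=p+1$. In every frame and for every real $\tau$,*

$$\Lambda\ge\frac{q^2-1}8Z-\overline{\left(\frac{(w-\bar w)^2}{4D}\right)},\tag{9}$$

$$\tau\langle\partial_\varphi\rangle\le\max_\varphi\frac{(w-\tau)^2}{8D}.\tag{10}$$

*Proof.* Put $\xi=f'/f$, so that $\bar\xi=0$. Divide $\mathcal Lf=\Lambda f$ by $f$ and average, using (5):

$$\Lambda=\overline{D\xi^2+(w-\bar w)\xi}+\bar V .$$

Here $\bar V=\ell(\ell+1)Z/2=(q^2-1)Z/8$. Completing the square gives (9).

The adjoint equation is $(D\psi')'-(w\psi)'+V\psi=\Lambda\psi$. Hence $(2Dh+w)f\psi$ is constant, where $h=\frac12(\ln(f/\psi))'$. Multiply by $h$ and integrate. Since $\bar h=0$, we get $\int(2Dh^2+wh)f\psi\,d\varphi=0$.

Integration by parts gives $\langle\partial_\varphi\rangle=\int hf\psi\,d\varphi$. Therefore

$$\tau\langle\partial_\varphi\rangle=\int\left[(\tau-w)h-2Dh^2\right]f\psi\,d\varphi,$$

and completing the square gives (10). ∎

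### 4.2 Analytical results

**Proposition 8.** *Let $p\ge2$ and $r\ne0$. Then at least one of the derivatives (2) and (3) is strictly positive.*

*Proof.* Suppose that both are nonpositive. We work in the units of (4) and put $q=p+1\ge3$.

*Step 1: the second-order gain is small.* By (3) and Lemma 3,

$$\langle\partial_b\rangle\ge2\Lambda,\qquad\Lambda\le-\langle S\rangle\le\frac p4 .\tag{11}$$

Proposition 5 gives $\Lambda\ge\ell\Lambda_2$, and Lemma 4 gives $Z_q\le Z_1=\Lambda_2$. Hence

$$\varepsilon\le Z_q\le\Lambda_2\le\tfrac12,\qquad\Lambda_2\le\Lambda.\tag{12}$$

*Step 2: a sign condition.* Put $n=\langle\partial_N\rangle$ and $Q=\langle\partial_N^2\rangle$. By Lemma 3, $Q\ge0$ and $\langle\partial_{N^T}^2\rangle\ge0$. The assumption on (2) reads

$$cn+2\varepsilon(1+\varepsilon)Q\le0 .$$

Thus $cn\le0$, and $\frac\Omega2\langle\partial_J\rangle=\langle\partial_b\rangle-cn>0$.

The substitution $N^T\mapsto e^\theta N^T$, $N\mapsto e^{-\theta}N$ is a conjugation, so it leaves $\Lambda$ unchanged. Apply it to (4), where $J=N^T-N$, and differentiate at $\theta=0$:

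$$\frac\Omega2\langle\partial_J\rangle+\Omega n+\frac12\langle\partial_{N^T}^2\rangle-\frac12Q=cn+2\varepsilon(1+\varepsilon)Q\le0 .$$

It follows that $\Omega n\le Q/2$, and therefore

$$\nu Mn=(c+\Omega\varepsilon)n\le\left[-2\varepsilon(1+\varepsilon)+\frac\varepsilon2\right]Q\le0 .$$

In the noise frame put $j=\langle\partial_\varphi\rangle$ and $n_0=-\langle\partial_{1+\cos\varphi}\rangle=\nu n$. We have shown that

$$Mn_0\le0,\qquad\langle\partial_b\rangle=(E+M)j+Mn_0\ge2\Lambda.\tag{13}$$

*Step 3: estimates in the adapted frame.* Take the frame of Lemma 4 with $q=p+1$, and write $Z=Z_q$. Differentiating (7) gives $b-\bar b=q\sum\bar y_iy_i'$. The first harmonic of $w$ thus cancels:

$$w-\bar w=-q\sum(y_i-\bar y_i)y_i' .$$

This is a pure second harmonic of amplitude at most $qZ/2$.

The triangle inequality gives $\sqrt D\ge\sqrt{1+Z}-\sqrt Z$. Since $Z\le\frac12$, it follows that $Z/D\le1+\sqrt3/2<15/8$. Lemma 7 with $\tau=\bar w$ now yields

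$$\Lambda>\frac{17q^2-32}{256}Z,\qquad\bar w\,\langle\partial_t\rangle<\frac{15q^2}{256}Z.\tag{14}$$

*Step 4: the case $E\ge M$.* Since $E+M>0$, we have $E>0$ and $|M|\le E$. Consequently $E-\alpha M>0$. Using $\langle\partial_H\rangle=0$, we find

$$\bar w=[b,t]=\frac{E-\alpha M}{\sqrt{1-\alpha^2-\beta^2}},\qquad\langle\partial_t\rangle=\frac{(1+\alpha)j+\alpha n_0}{\sqrt{1-\alpha^2-\beta^2}} .$$

By (13) and the definition of $\alpha$,

$$(E+M)\left[(1+\alpha)j+\alpha n_0\right]=(1+\alpha)\langle\partial_b\rangle-\Big(1-\frac{E^2}\Delta\Big)Mn_0\ge2(1+\alpha)\Lambda .$$

Therefore

$$\bar w\,\langle\partial_t\rangle\ge\frac{2(E-\alpha M)}{(E+M)(1-\alpha)}\,\Lambda\ge\Lambda .$$

The last inequality holds because the numerator exceeds the denominator by $(E-M)(1+\alpha)\ge0$.

So $\Lambda<15q^2Z/256$ by (14). For $q\ge4$ this contradicts the first inequality in (14). For $3\le q\le4$ it gives $\Lambda<Z$, which contradicts (12).

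*Step 5: the case $E<M$.* Now $M>|E|$. In the noise frame $D\ge1$ and

$$w=E-M\cos\varphi+\frac{q\varepsilon}2\sin2\varphi .$$

By (13), $(E+M)j\ge2\Lambda$. Applying (10) with $\tau=E+M$ gives

$$16\Lambda\le\left(2M+\frac{q\varepsilon}2\right)^2 .$$

Take (6) with $q=1$ and $Z=\Lambda_2$, and bound $E^2$ by $M^2$. With (12) this gives

$$M^2\le(\Lambda_2-\varepsilon)(1+\Lambda_2)\frac{1+\Lambda_2+\varepsilon}{1+2\varepsilon}\le\frac94(\Lambda_2-\varepsilon).$$

By the Cauchy–Schwarz inequality and (12),

$$16\Lambda\le\Big(3\sqrt{\Lambda_2-\varepsilon}+\frac{q\sqrt\varepsilon}2\sqrt\varepsilon\Big)^2\le\Big(9+\frac{q^2\varepsilon}4\Big)\Lambda_2\le9\Lambda+\frac{q^2\varepsilon}8 .$$

Thus $\Lambda\le q^2\varepsilon/56$. On the other hand, (14) with $q\ge3$ and $Z\ge\varepsilon$ gives $\Lambda>q^2\varepsilon/20$. This contradiction completes the proof. ∎

*Proof of Theorem 1.* Put $\kappa_0=d_0k^2$, $r_0=\hat R_2(k)$ and $F(\kappa)=\hat R_1(\sqrt{\kappa/d_0})$. The function $F$ is continuous and bounded, and $0<r_0<F(\kappa_0)$.

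Let $p\le2$. The ray $(\theta\kappa_0,\theta r_0)$ meets the graph of $F$ at some $\theta>1$. Proposition 6 gives the assertion with $k'=\sqrt\theta\,k$.

Let $p>2$, and maximize $\mathcal G_p$ over the compact set

$$\mathcal T=\{(\kappa,r):\ r_0\le r\le F(\kappa),\ \ \kappa_0\le\kappa\le\kappa_0r/r_0\}.$$

From a point of $\mathcal T$ with $r<F(\kappa)$, a short step in either direction $(0,r)$ or $(\kappa,r)$ stays in $\mathcal T$. By Proposition 8, one of these steps strictly increases $\mathcal G_p$. So every maximum point lies on the graph of $F$, and $(\kappa_0,r_0)$ is not a maximum point. Any maximum point $(d_0k'^2,\hat R_1(k'))$ supplies the required $k'$. ∎

*Proof of Corollary 2.* For each $k>0$ there is $k'\ge k$ with $G_p[R_2](k)\le G_p[R_1](k')$. This is trivial if $\hat R_2(k)$ equals $0$ or $\hat R_1(k)$, and otherwise it is Theorem 1. Both inequalities follow.

If $R_2$ is integrable, then $\hat R_2(k)\to0$ as $k\to\infty$. By Proposition 5, the continuous function $G_p[R_2]$ tends to zero at $0$ and at $\infty$, and it is positive for small $k$. Its peak is therefore attained at some $k>0$ with $\hat R_2(k)>0$. Theorem 1 at that point gives the strict inequality. ∎

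## 5 Anomalous enhancement

The same argument determines how large the anomalous effect found in [5, 6] can be. Put $\Pi_p(r)=\sup_{\kappa>0}\mathcal G_p(\kappa,r)$, so that $\Pi_p(1)$ is the peak of the local medium.

**Proposition 9.** *Let $R\ge0$ be integrable with $r_-=\min\hat R<0$, and let $R_\lambda(x)=\lambda^{-1}R(x/\lambda)$. Then for every $p\ge0$*

$$\sup_{\lambda>0}P_p[R_\lambda]=\max\{\Pi_p(1),\Pi_p(r_-)\}.$$

*Hence some degree of nonlocality raises the peak if and only if $\Pi_p(r_-)>\Pi_p(1)$.*

*Proof.* The proof of Theorem 1 with constant $F$ shows that $\Pi_p$ is nondecreasing for $r\ge0$. Changing the sign of $r$ is equivalent to changing that of $C$, so $\Pi_p$ is nonincreasing for $r\le0$. Since $r_-\le\hat R\le1$, the upper bound follows.

Conversely, fix $k>0$. The value $\hat R(\lambda k)$ equals $r_-$ for a suitable $\lambda$ and tends to $1$ as $\lambda\to0$. This gives the lower bound. ∎

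The shape of the response thus enters the criterion only through $r_-$. For $C\ge0$, equation (8) gives $\mathcal G_2(\kappa,-r)\le\mathcal G_2(\kappa,r)$ when $r>0$, so there is no anomaly at second order.

For $C<0$ the anomaly occurs at every fixed order $p>0$ once the noise is weak enough. Indeed, as $\sigma_d,B\to0$, Proposition 5 gives $\Pi_p(1)\to0$. At the same time $\mathcal G_2(r_-C,r_-)\to r_-C>0$, so $\Pi_p(r_-)$ stays bounded away from zero.

The assumption of a common response cannot simply be dropped. Let $g_0>0$ and $C=0$, and give the second nonlinearity its own response $L$ with $0<\hat L(k)<\hat R(k)$. The mean coupling $rC$ in (1) is then replaced by $2ag_0A^{2a}(\hat R-\hat L)>0$. The same weak-noise argument shows that the peak exceeds the local one, although both Fourier images are positive.

## 6 Conclusion

Within linear stability theory, nonlocality with a nonnegative Fourier image suppresses the peak and the band edge of MI in a white-noise medium with a common response function. This holds for every moment order and for almost every sample, at any noise strength with $\sigma_d>0$. For sign-indefinite responses, the largest attainable peak depends on the response only through the minimum of its Fourier image.

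For the second moment the suppression holds at each wave number separately, with the optimal factor $\hat R^{1/2}$. For other orders Theorem 1 allows a shift to a larger wave number, and we have not determined whether this shift can be removed.
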